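\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\def\F{\mathbb{F}}
\def\cN{\mathcal{N}}

\title{Algebraic Continued Fractions of Prescribed Degree and Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By iterating quadratic transformations, we construct algebraic series over
$\F_q$ with bounded partial quotients. Every algebraic degree $d\ge2$ occurs
when $q$ is even, and every even degree occurs when $q$ is odd. We solve, for
all $q$, the problem of Bugeaud and Han on prescribing the degrees of the
partial quotients. We also prove boundedness for a cubic that Robbins left in
doubt.
\end{abstract}

\maketitle

\section{Introduction}

Let $K=\F_q$. A power series $Q(x)=\sum_{n\ge0}c_nx^n$ over $K$ has the Hankel
matrices $H_n(Q)=(c_{i+j})_{0\le i,j<n}$, and a continued fraction records which
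of them are singular. Put $T=1/x$. For $\alpha\in K((1/T))$, let $\deg\alpha$ be
the largest exponent of $T$ that occurs in $\alpha$. An irrational $\alpha$ has a
unique expansion $[a_0,a_1,a_2,\dots]$ with partial quotients $a_n\in K[T]$ and
$\deg a_n\ge1$ for $n\ge1$. If $\alpha=a_0+xQ(x)$, then $\det H_n(Q)\ne0$
exactly when $n=\deg a_1+\dots+\deg a_k$ for some $k$ (see \cite{Han}). We call
$\alpha$ \emph{badly approximable} if the $\deg a_n$ are bounded, that is, if
the runs of vanishing Hankel determinants have bounded length. The
\emph{spectrum} of $\alpha$ is the set of integers that occur infinitely often
among the $\deg a_n$.

Khinchin asked whether real algebraic numbers of degree at least three have
unbounded partial quotients. In 1976, Baum and Sweet \cite{BS1} showed that the
analogous statement is false over $\F_2$, by means of a cubic. They later
characterized the series over $\F_2$ whose partial quotients are all linear
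\cite{BS2}, and this gives algebraic examples of even degree. Mills and Robbins
\cite{MR} found examples in each odd characteristic. Further families appear in
\cite{LR,LY,CCL}; see \cite{Las} for a survey. The examples known to us that have
odd degree or odd characteristic come from particular \emph{hyperquadratic}
equations $A\alpha^{r+1}+B\alpha^r+C\alpha+D=0$, with $r$ a power of the
characteristic. We know of no construction that reaches all odd degrees in
characteristic two, or all even degrees in an odd characteristic.

Two questions thus arise. The first is Khinchin's question in a fixed degree.
The second is \cite[Problem 2.3]{BH}, where it is answered for $q=2$ and
$|\cN|=2$.

\begin{problem}\label{p-degree}
For which $d$ does $\F_q((1/T))$ contain a badly approximable series that is
algebraic of degree $d$ over $\F_q(T)$?
\end{problem}

\begin{problem}[Bugeaud and Han]\label{p-spectrum}
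Given a nonempty finite set $\cN$ of positive integers, is $\cN$ the spectrum of
a badly approximable series in $\F_q((1/T))$ that is algebraic of degree at least
three?
\end{problem}

We settle the first problem in characteristic two and the second in every
characteristic.

\begin{theorem}\label{t-degree}
Let $d\ge2$, and suppose that $q$ or $d$ is even. Then $\F_q((1/T))$ contains a
badly approximable series of algebraic degree $d$. For all $n\geq 1$ we can have
$\deg a_n=1$ if $d$ is even, and $\deg a_n\le d-1$ if $d$ is odd.
\end{theorem}

\begin{theorem}\label{t-spectrum}
Problem \ref{p-spectrum} has a positive answer for every $q$ and every $\cN$.
For odd $q$, the algebraic degree can be any prescribed even number.
\end{theorem}

As an example, let $q\equiv3\pmod4$, let $C(x)$ be the generating function of
the Catalan numbers, and consider the quartic series
$$F=xC(x^2)+\sqrt{x^2+C(x^2)}
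=1+x+x^2+x^3+\tfrac12x^4+2x^5+2x^6+\cdots.$$
For $Q=(F-1-x)/x^2$ we have
$$H_3(Q)=\begin{pmatrix}1&1&1/2\\1&1/2&2\\1/2&2&2\end{pmatrix},
\qquad \det H_3(Q)=-\frac{25}{8}.$$
We shall see that no $\det H_n(Q)$ vanishes in $\F_q$, and that $F$ is not
hyperquadratic.

Our series of odd degree also answer a question raised by computation. Robbins
\cite{Robbins} examined the cubics whose coefficients are linear polynomials over
$\F_2$, and found three classes, A, B and C, that appear to have bounded partial
quotients. A proof was available only for one root in Case A, namely the series
of Baum and Sweet. In Case C he could not identify a pattern, and his data made
him doubt boundedness. Corollary \ref{c-robbins} proves boundedness for all roots
in Cases A and C. We do not treat Case B, and we do not solve Problem
\ref{p-degree} when $q$ and $d$ are both odd.

Part of our argument parallels Xin's proof of the Somos-4 conjecture \cite{Xin}. There the
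quadratic transformation of Sulanke and Xin \cite{SX} is applied repeatedly to a
quadratic equation, and the iteration is controlled by its conserved quantities.
In Section 2 we do this with $F(x)F(-x)$ in place of $F(x)^2$, which allows
solutions of arbitrarily large algebraic degree. The involution $x\mapsto-x$
together with a nonsquare is also used by Lai and Sprang \cite{LS}, for
transcendental series. In Section 3 we iterate a second transformation, which
extracts square roots. The iteration ends with a differentiation in the manner of
Osgood \cite{Osgood} and Mason \cite{Mason}. Section 4 uses variants of folding
\cite{PS} and of polynomial mappings \cite{GV}.

\section{Iterating a twisted quadratic equation}

For $F\in K[[x]]$ write $\bar F(x)=F(-x)$. The following transformation
preserves an equation of the form $F\bar F=D$.

\begin{lemma}\label{l-transform}
Let $q$ be odd, let $\Delta\in K$ be a nonsquare, and put $D=1-\Delta x^2$.
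Suppose that $F=1+\gamma x+\cdots\in K[[x]]$ satisfies $F\bar F=D$. Then there is
a power series $G$ with $G(0)=1$ and $G\bar G=D$ such that
\begin{align}\label{e-transform}
F=1+\gamma x+\frac{(\gamma^2-\Delta)x^2}{1-\gamma x+G}.
\end{align}
\end{lemma}

\begin{proof}
Comparing coefficients in $F\bar F=D$ shows that the coefficient of $x^2$ in $F$
is $(\gamma^2-\Delta)/2$. This is nonzero, since $\Delta$ is not a square. Hence
\eqref{e-transform} defines a power series $G$ with $G(0)=1$. With
$s=1+\gamma x$, equation \eqref{e-transform} reads $F=(sG+D)/(G+\bar s)$, and
therefore
$$0=F\bar F-D=\frac{(s\bar s-D)(G\bar G-D)}{(G+\bar s)(\bar G+s)}.$$
As $s\bar s-D=(\Delta-\gamma^2)x^2\ne0$, we get $G\bar G=D$.
\end{proof}

Starting from $F_0=F$, let $F_{n+1}$ be the series obtained from $F_n$ by Lemma
\ref{l-transform}, and write $F_n=1+\gamma_nx+x^2Q_n$. Then
\begin{align}\label{e-Q}
Q_n=\frac{b_n}{1+\frac12(\gamma_{n+1}-\gamma_n)x+\frac12x^2Q_{n+1}},
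\qquad b_n=\frac{\gamma_n^2-\Delta}{2}.
\end{align}
We have no formula for $\gamma_n$, and we need none. The quantity $\Delta$ is
conserved, so no $b_n$ can vanish.

\begin{theorem}\label{t-hankel}
Under the hypotheses of Lemma \ref{l-transform},
$$\det H_n(Q_0)=(-1/2)^{\binom n2}\,b_0^nb_1^{n-1}\cdots b_{n-1}\ne0
\qquad\text{for all } n\geq 1.$$
In particular, all partial quotients of $TF(1/T)$ are linear.
\end{theorem}

\begin{proof}
We use the classical rule for $J$-fractions: if $Q=b/(1+cx-x^2G)$, then
$\det H_n(Q)=b^n\det H_{n-1}(G)$. By \eqref{e-Q},
$$\det H_n(Q_k)=b_k^n\,(-1/2)^{n-1}\det H_{n-1}(Q_{k+1}),$$
and the formula follows by induction. The last assertion holds because
$TF(1/T)=T+\gamma_0+xQ_0(x)$.
\end{proof}

To keep track of algebraic degrees we need a simple fact.

\begin{lemma}\label{l-degree}
Let $\alpha\in K((1/T))$ have algebraic degree $d$ over $K(T)$. Then
$\alpha(\varphi)$ has degree $d$ over $K(T)$ for every nonconstant
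$\varphi\in K[T]$, and $\alpha$ has degree $d$ over $L(T)$ for every finite
extension $L$ of $K$.
\end{lemma}

\begin{proof}
The powers $T^i$ with $0\le i<\deg\varphi$ form a basis of $K(T)$ over
$K(\varphi)$. They are linearly independent over $K((1/\varphi))$, because their
degrees are distinct modulo $\deg\varphi$. Thus $K(T)$ and $K((1/\varphi))$ are
linearly disjoint over $K(\varphi)$, which gives the first assertion. A basis of
$L$ over $K$ gives the second in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-degree} for even $d$]
Write $d=2e$, and suppose first that $q$ is odd. Define $B\in K[[x^2]]$ by
$B=1+x^2B^e$, and put
\begin{align}\label{e-F}
\rho=1+x^2(B^2-\Delta),\qquad F=xB+\sqrt\rho,
\end{align}
where $\sqrt\rho$ has constant term $1$. Then $F\bar F=\rho-x^2B^2=D$. By Theorem
\ref{t-hankel}, it remains only to find the algebraic degree of $F$.

Since $x^2=(B-1)/B^e$, the series $B$ has degree $e$ over $K(x^2)$. By Lemma
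\ref{l-degree} it also has degree $e$ over $K(x)$. The field $K(x,F)$ contains
$\bar F=D/F$, so it equals $K(x,B,\sqrt\rho)$. Now $K(x,B)$ is obtained from
$K(B)$ by adjoining a square root of $x^2$. Thus $\sqrt\rho\in K(x,B)$ only if
$\rho$ or $x^2\rho$ is a square in $K(B)$. But $x^2\rho$ has a simple zero at
$B=1$, and the expansion of $\rho$ at $B=0$ begins with $\Delta B^{-e}$. Neither
is a square, so $F$ has degree $2e$.

For even $q$ we may take $q=2$, by Lemma \ref{l-degree}. This case is due to Baum
and Sweet \cite{BS2}, and we include a proof along the same lines. Suppose that
$\deg\alpha<0$ and
\begin{align}\label{e-BS}
\alpha^2+T\alpha+1=(1+T)\beta^2\qquad\text{for some }\beta\in\F_2((1/T)).
\end{align}
The right-hand side cannot have degree $0$, so $\deg\alpha=-1$. Write
$1/\alpha=a+\alpha_1$ with $a\in\{T,T+1\}$ and $\deg\alpha_1<0$. Then
$$(\alpha^2+T\alpha+1)/\alpha^2=\alpha_1^2+T\alpha_1+1+a(a+T),$$
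and $a(a+T)$ is $0$ or $1+T$. So $\alpha_1$ again satisfies \eqref{e-BS}, and by
iteration $\deg a_n=1$ for all $n\geq1$.

Choose an irreducible $f\in\F_2[X]$ of degree $e$ with $f(0)=1$. Let $\beta$ be
the solution of $T\beta=f(\beta)$ with $\deg\beta=-1$, and let $\alpha$ be the
solution of \eqref{e-BS} with $\deg\alpha<0$. Both exist by Hensel's lemma. The
series $\beta$ is separable of degree $e$ over $\F_2(T)$, so
$\beta\in\F_2(T,\beta^2)\subseteq\F_2(T,\alpha)$. For $z=(\alpha+\beta+1)/T$ we
find
$$z^2+z=\frac{\beta^2+\beta+1}{T}=\frac{\beta(\beta^2+\beta+1)}{f(\beta)}.$$
This rational function of $\beta$ has a simple pole: at infinity if
$f=X^2+X+1$, and at $f$ otherwise. Hence $z\notin\F_2(\beta)$, and $\alpha$ has
degree $2e$.
\end{proof}

We remark that for $e=2$ the series \eqref{e-F} is not hyperquadratic. (The
example of Section 1 is the case $\Delta=-1$.) Hyperquadratic series satisfy
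Riccati equations \cite{Las}, so suppose that $F'=A_2F^2+A_1F+A_0$ with
$A_i\in K(x)$. The conjugate $F^*=xB-\sqrt\rho$ then satisfies the same equation.
We have $FF^*=-D$ and $F+F^*=2xB\notin K(x)$. Differentiating the product gives
$A_0=A_2D$ and $2A_1=D'/D$. Differentiating the sum then gives
$$A_2=\frac{B/D+xB'}{2\rho},\qquad\text{where}\quad
xB'=\frac{2B(B-1)}{2-B},\quad \rho=B-\Delta x^2.$$
So $A_2$ is even in $x$ and must lie in $K(x^2)$. However, as a function of $B$
it takes the distinct values $1/2$ and $-1/2$ at $B=1$ and $B=\infty$, which are
both zeros of $x^2$. This is a contradiction.

\section{Solving a norm equation in characteristic two}

In this section $q$ is even and $d\ge3$ is odd. We consider the equation
\begin{align}\label{e-norm}
U^2+UV+t^dV^2=E^d,\qquad U,V,E\in K[t],\quad \gcd(U,V)=1,\quad V\ne0.
\end{align}
The degrees of $U^2$ and $t^dV^2$ have different parities, and the larger of
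them exceeds $\deg UV$. Therefore $\deg E\ge1$ in every solution.

\begin{lemma}\label{l-descent}
If $(U,V,E)$ solves \eqref{e-norm} and $E'=0$, then there is a solution
$(U_1,V_1,E_1)$ of \eqref{e-norm} with
$$U=U_1^2+t^dV_1^2,\qquad V=V_1^2,\qquad E=E_1^2.$$
\end{lemma}

\begin{proof}
Since $K$ is perfect, a polynomial with derivative zero is a square. Thus
$E=E_1^2$, and $V(U+t^dV)=E^d+U^2$ is a square. Its two factors are coprime, so
$V=V_1^2$ and $U+t^dV=U_1^2$ with $U_1,V_1$ coprime. Taking square roots in
$E^d=U^2+U_1^2V_1^2$ gives $E_1^d=U_1^2+U_1V_1+t^dV_1^2$.
\end{proof}

Iterating this transformation gives the bound on which the section rests.

\begin{theorem}\label{t-mult}
In every solution of \eqref{e-norm}, each root of $V$ has multiplicity at most
$\deg E$.
\end{theorem}

\begin{proof}
Let $c$ be a root of $V$ of multiplicity $m$. The transformation of Lemma
\ref{l-descent} halves both $m$ and $\deg E$, so it conserves $m/\deg E$. As
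$\deg E\ge1$, it can be applied only finitely often. We may therefore assume that
$E'\ne0$. Differentiating \eqref{e-norm} gives
$$E^{d-1}E'=(UV)'+t^{d-1}V^2,$$
and the right-hand side is divisible by $(t-c)^{m-1}$. Since
$E(c)^d=U(c)^2\ne0$, this power divides $E'$. Hence $m-1\le\deg E-1$.
\end{proof}

Next we construct solutions of \eqref{e-norm} that depend on two arbitrary
polynomials. Let $y$ be a root of $y^2+y=t^d$. Its conjugate over $K(t)$ is
$y+1$. Because $t^d=y(y+1)$, we can write
\begin{align}\label{e-forms}
\frac{(tX+(y+1)Y)^d}{y+1}
=yX^d+\sum_{i=1}^d\binom di t^{d-i}(y+1)^{i-1}X^{d-i}Y^i
=U_d+V_d\,y,
\end{align}
where $U_d$ and $V_d$ are forms of degree $d$ in $X,Y$ with coefficients in
$\F_2[t]$. The conjugate identity is $(tX+yY)^d/y=U_d+V_d(y+1)$. Adding the two
identities, and then multiplying them, we obtain
\begin{gather}
V_d=\frac{(tX+(y+1)Y)^d}{y+1}+\frac{(tX+yY)^d}{y},\label{e-V}\\
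U_d^2+U_dV_d+t^dV_d^2=(tX^2+XY+t^{d-1}Y^2)^d.\label{e-syzygy}
\end{gather}
By \eqref{e-forms}, the polynomial $V_d(X,1)$ is monic. The first two cases are
$$V_3(X,1)=X^3+tX+1,\qquad V_5(X,1)=X^5+(t+t^6)X+1.$$

\begin{lemma}\label{l-forms}
The polynomial $V_d(X,1)$ is irreducible over $K(t)$, and it is congruent to
$X^d+1$ modulo $t$. If $P,R\in K[t]$ are coprime, then so are $U_d(P,R)$ and
$V_d(P,R)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root of $V_d(X,1)$. By \eqref{e-V}, the element
$\theta=(t\alpha+y)/(t\alpha+y+1)$ satisfies $\theta^d=y/(y+1)$. Thus
$$y=\frac{\theta^d}{1+\theta^d},\qquad t^d=\frac{\theta^d}{(1+\theta^d)^2}.$$
The first equation gives $[K(\theta):K(y)]=d$. By the second, $t^d$ has valuation
$-2$ at the place $\theta=1$ of $K(\theta)$. As $d$ is odd, it follows that
$[K(\theta,t):K(\theta)]=d$. Since $[K(t,y):K(y)]\le d$, the element $\theta$ has
degree at least $d$ over $K(t,y)$. Hence so does $\alpha$, which proves
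irreducibility.

Setting $(t,y)=(0,0)$ and $(t,y)=(0,1)$ in \eqref{e-forms} gives
$U_d\equiv Y^d$ and $U_d+V_d\equiv X^d$ modulo $t$. This proves the congruence,
and shows that $U_d(P,R)$ and $V_d(P,R)$ do not both vanish at $t=0$. Suppose
that they both vanish at some $c\ne0$ in the algebraic closure of $K$. Choose
$\eta$ with $\eta^2+\eta=c^d$, so that $\eta\ne0,1$. Then \eqref{e-forms} and its
conjugate give
$$cP(c)+(\eta+1)R(c)=cP(c)+\eta R(c)=0.$$
This forces $P(c)=R(c)=0$, which is impossible.
\end{proof}

\begin{theorem}\label{t-odd}
Let $c\in K$ and $t=c+1/T$. Every root $\alpha\in K((1/T))$ of $V_d(X,1)$ has
algebraic degree $d$, and its partial quotients satisfy $\deg a_n\le d-1$ for all
$n\ge1$.
\end{theorem}

\begin{proof}
The degree is given by Lemma \ref{l-forms}. Since $V_d(X,1)$ is monic with
coefficients in $K[[1/T]]$, we have $\alpha\in K[[1/T]]$. Let
$r/s=[a_0,\dots,a_{n-1}]$ in lowest terms, and let $k=\deg s$. Then
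$\deg r\le k$, and a standard formula gives
$$\deg(\alpha-r/s)=-2k-\deg a_n.$$
Put $P=T^{-k}r$ and $R=T^{-k}s$. These are coprime polynomials in $t$ of degree
at most $k$, and $R(c)\ne0$. The polynomial $V_d(P,R)=R^dV_d(r/s,1)$ is nonzero
by irreducibility, and it is divisible by $r/s-\alpha$ in $K[[t-c]]$. So it
vanishes at $c$ to order at least $2k+\deg a_n$. By \eqref{e-syzygy} and Lemma
\ref{l-forms}, Theorem \ref{t-mult} applies and yields
$$2k+\deg a_n\le\deg_t(tP^2+PR+t^{d-1}R^2)\le2k+d-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-degree} for odd $d$]
Take $c=0$. Modulo $t$, the polynomial $V_d(X,1)$ has the simple root $1$. It
therefore has a root in $\F_2[[1/T]]$, and Theorem \ref{t-odd} applies to this
root.
\end{proof}

For $d=3$, the choices $c=0$ and $c=1$ give Cases A and C of \cite{Robbins}. The
roots have coefficients in $\F_4$ and $\F_8$ respectively.

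\begin{corollary}\label{c-robbins}
In characteristic two, every Laurent series root of
$$T+X+TX^3=0\qquad\text{or}\qquad T+(1+T)X+TX^3=0$$
has all its partial quotients of degree at most two.
\end{corollary}

\section{Prescribing the spectrum}

We let matrices act by linear fractional transformations. For polynomials
$u_1,\dots,u_m$, the matrix
$$W(u_1,\dots,u_m)=\begin{pmatrix}u_1&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}u_m&1\\1&0\end{pmatrix}$$
sends $\xi$ to $[u_1,\dots,u_m,\xi]$. For an irrational $\xi$ with
$\deg\xi\ge1$, let $\delta(\xi)$ be the sequence $(\deg a_0,\deg a_1,\dots)$. It
is unchanged by $\xi\mapsto\lambda\xi+\mu$ for $\lambda\in K^*$ and $\mu\in K$,
since
$\lambda[a_0,a_1,a_2,\dots]=[\lambda a_0,\lambda^{-1}a_1,\lambda a_2,\dots]$.

From now on, write $\cN=\{d_1,\dots,d_m\}$ and put $u_i=T^{d_i}$. For odd $q$,
the idea is to conjugate each step of the iteration of Section 2, so that it
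produces a whole block of partial quotients.

\begin{proof}[Proof of Theorem \ref{t-spectrum} for odd $q$]
Let $F$ be the series \eqref{e-F}, of degree $2e$, and let $Z_n=TF_n(1/T)$. Then
$Z_n=T+O(1)$, where $O(1)$ stands for a series of degree at most $0$. By
\eqref{e-transform},
\begin{align}\label{e-Z}
Z_n=\frac{(T+\gamma_n)Z_{n+1}+T^2-\Delta}{Z_{n+1}+T-\gamma_n}.
\end{align}
Write
$$W=W(u_1,\dots,u_m)=\begin{pmatrix}P&P_0\\R&R_0\end{pmatrix},\qquad
\varepsilon=\det W=\pm1.$$
Here $P/R=[u_1,\dots,u_m]$, $\deg P_0<\deg P$ and $\deg R_0<\deg R$. Define
$$\varphi=\varepsilon(P_0R_0-\Delta PR),\qquad
\psi=\varepsilon(R_0^2-\Delta R^2).$$
Then $\varphi$ is nonconstant, $\psi\ne0$, and
\begin{align}\label{e-N}
W\begin{pmatrix}0&\Delta\\1&0\end{pmatrix}W^{-1}
=\begin{pmatrix}\varphi&(\Delta-\varphi^2)/\psi\\ \psi&-\varphi\end{pmatrix}.
\end{align}
Indeed, the first column is found by multiplying out, and the trace and the
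determinant give the second.

Let $\alpha_n=Z_n(\varphi)/\psi$. By Lemma \ref{l-degree}, $\alpha_0$ has
algebraic degree $2e$. From $\varphi R-\psi P=-R_0$ we get
$\varphi/\psi=P/R+O(1)$, and hence
\begin{align}\label{e-lead}
\alpha_n=u_1+O(1).
\end{align}
Substituting $\varphi$ for $T$ in \eqref{e-Z} and using \eqref{e-N}, we obtain
$$\alpha_n=W\begin{pmatrix}\gamma_n&\Delta\\1&\gamma_n\end{pmatrix}
W^{-1}\cdot(-\alpha_{n+1}).$$
Now $W^{-1}\cdot(-\alpha_{n+1})=1/S_n$, where
$$S_n=[-u_m,\dots,-u_2,\,-u_1-\alpha_{n+1}].$$
The middle matrix sends $1/S_n$ to $(\gamma_n+\Delta S_n)/(1+\gamma_nS_n)$. It
follows that
$$\alpha_n=\Bigl[u_1,\dots,u_{m-1},\ u_m+\frac{\gamma_n}{\Delta},\
\frac{\Delta(\gamma_n+\Delta S_n)}{\Delta-\gamma_n^2}\Bigr].$$
By \eqref{e-lead}, the polynomial part of $u_1+\alpha_{n+1}$ is $2u_1$ plus a
constant. Since $q$ is odd, this gives
$\delta(-u_1-\alpha_{n+1})=\delta(\alpha_{n+1})$. The last two displays therefore
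show that
$$\delta(\alpha_n)=\bigl(d_1,\dots,d_m,\ d_m,\dots,d_2,\ \delta(\alpha_{n+1})\bigr).$$
Thus $\delta(\alpha_0)$ is periodic, and its set of values is $\cN$.
\end{proof}

For even $q$, a classical contraction reduces the problem to the following
theorem of Bugeaud and Han \cite[Theorem 2.1]{BH}. If $a,b\in\F_2[T]$ are distinct
and nonconstant, then the continued fraction $[0,a,b,b,a,b,a,a,b,\dots]$ given by
the Thue--Morse word is algebraic of degree four. Related constructions in
characteristic two, on larger alphabets, are due to Hu \cite{Hu}.

\begin{proof}[Proof of Theorem \ref{t-spectrum} for even $q$]
By Lemma \ref{l-degree} we may take $q=2$. Let $w$ be the palindrome
$u_1,\dots,u_m,u_m,\dots,u_1$. Its matrix is symmetric, say
$$W(w)=\begin{pmatrix}P&R\\R&S\end{pmatrix},\qquad PS+R^2=1.$$
Let $v_0,v_1,\dots$ be the Thue--Morse word on the letters $u_1$ and $u_1+1$, and
put $\alpha_n=[v_n,w,v_{n+1},w,\dots]$. The spectrum of $\alpha_0$ is $\cN$. From
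$$\alpha_n=v_n+\frac{R\alpha_{n+1}+S}{P\alpha_{n+1}+R}$$
we see that $\zeta_n=P\alpha_n+R$ satisfies $\zeta_n=Pv_n+1/\zeta_{n+1}$. As
$\deg\zeta_n\ge1$ for all $n$, we conclude that $1/\zeta_0=[0,Pv_0,Pv_1,\dots]$.
This is a Thue--Morse continued fraction, so $\alpha_0$ has algebraic degree four.
\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{BS1}
L.~E.~Baum and M.~M.~Sweet, Continued fractions of algebraic power series in
characteristic 2, Ann. of Math. \textbf{103} (1976), 593--610.

\bibitem{BS2}
L.~E.~Baum and M.~M.~Sweet, Badly approximable power series in characteristic 2,
Ann. of Math. \textbf{105} (1977), 573--580.

\bibitem{BH}
Y.~Bugeaud and G.-N.~Han, The Thue--Morse continued fractions in characteristic 2
are algebraic, arXiv:2203.02213.

\bibitem{CCL}
T.~Chaichana, N.~Chitmung, and V.~Laohakosol, Certain algebraic formal Laurent
series with bounded partial quotients, Integers \textbf{26} (2026), A57.

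\bibitem{GV}
J.~S.~Geronimo and W.~Van Assche, Orthogonal polynomials on several intervals via
a polynomial mapping, Trans. Amer. Math. Soc. \textbf{308} (1988), 559--581.

\bibitem{Han}
G.-N.~Han, Hankel continued fraction and its applications, Adv. Math.
\textbf{303} (2016), 295--321.

\bibitem{Hu}
Y.~Hu, Algebraic automatic continued fractions in characteristic 2, preprint,
2022.

\bibitem{LS}
L.~Lai and J.~Sprang, On the $P(t)$-adic Littlewood conjecture in odd
characteristics, arXiv:2606.00633.

\bibitem{Las}
A.~Lasjaunias, Continued fractions (from real numbers to formal numbers),
arXiv:1711.11276.

\bibitem{LR}
A.~Lasjaunias and J.-J.~Ruch, Algebraic and badly approximable power series over
a finite field, Finite Fields Appl. \textbf{8} (2002), 91--107.

\bibitem{LY}
A.~Lasjaunias and J.-Y.~Yao, Hyperquadratic continued fractions over a finite
field of odd characteristic with partial quotients of degree 1, arXiv:1405.2171.

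\bibitem{Mason}
R.~C.~Mason, Diophantine Equations over Function Fields, Cambridge University
Press, 1984.

\bibitem{MR}
W.~H.~Mills and D.~P.~Robbins, Continued fractions for certain algebraic power
series, J. Number Theory \textbf{23} (1986), 388--404.

\bibitem{Osgood}
C.~F.~Osgood, Effective bounds on the ``Diophantine approximation'' of algebraic
functions over fields of arbitrary characteristic and applications to
differential equations, Indag. Math. \textbf{37} (1975), 105--119.

\bibitem{PS}
A.~J.~van der Poorten and J.~Shallit, Folded continued fractions, J. Number
Theory \textbf{40} (1992), 237--250.

\bibitem{Robbins}
D.~P.~Robbins, Cubic Laurent series in characteristic 2 with bounded partial
quotients, arXiv:math/9903092.

\bibitem{SX}
R.~A.~Sulanke and G.~Xin, Hankel determinants for some common lattice paths,
Adv. in Appl. Math. \textbf{40} (2008), 149--167.

\bibitem{Xin}
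G.~Xin, Proof of the Somos-4 Hankel determinants conjecture, Adv. in Appl. Math.
\textbf{42} (2009), 152--156.

\end{thebibliography}

\end{document}
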